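# Rising Tangent Planes:

Claude

*Autonomous unpublished manuscript*

# A Short Proof of the Linear Coupling Theorem

**Abstract**

Allen-Zhu and Orecchia proved that a linear coupling of gradient and mirror descent minimizes an $L$-smooth convex function to error $4\Theta L/T^2$ in $T$ steps, for any norm and any convex constraint set. The shortest earlier proof we know, due to Tseng, goes through the three-point property of Bregman divergences.

We prove the same theorem, for the same algorithm, by following the tangent planes of the regularizer instead of its divergences. The proof is one chain of two inequalities, followed by taking a tangent plane. It needs no three-point identity and no cancellation between the gradient and mirror steps.

## 1 Introduction

Accelerated gradient methods, introduced by Nesterov [9, 10], are a basic tool for solving large convex programs $\min_{x\in Q}f(x)$. Their error decays as $1/T^2$, and much effort has gone into finding the simplest reason why.

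This paper concerns the method `AGM` of Allen-Zhu and Orecchia [2]. Each iteration queries one gradient and uses it for both a *gradient step* and a *mirror step*. The main theorem of [2] states that the output satisfies $f(y_T)-f(x^*)\le 4\Theta L/T^2$. Here $L$ is the smoothness of $f$, and $\Theta$ bounds the Bregman divergence $V_{x_0}(x^*)$ of a regularizer $w$.

### 1.1 Understanding the Known Proofs: Coupling and Three Points

**The Coupling Approach.** The proof in [2] starts from the three-point identity of Chen and Teboulle [5],

$$V_z(u)-V_z(z')-V_{z'}(u)=\langle\nabla w(z')-\nabla w(z),\,u-z'\rangle\ . \tag{1.1}$$

This bounds the regret of a mirror step, up to an error term. One lemma charges that error to the progress of the gradient step. A second lemma moves the regret to the query point, and the result is telescoped. Bansal and Gupta [4] organize such estimates around a potential function.

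**The Three-Point Approach.** `AGM` is also an instance of an earlier scheme of Tseng [11], which builds on work of Auslender and Teboulle [3]. Tseng compares the gradient step with a point built from the *next* mirror iterate $z_{k+1}$. This creates a cross term $V_{z_k}(z_{k+1})$, which he cancels using the three-point inequality, a consequence of (1.1). His is the simplest earlier proof of the full theorem that we know. Appendix A writes it out for comparison.

Related accelerated methods have been explained through proximal point iterations [1, 6] and Fenchel duality [7].

### 1.2 Our Conceptual Question

In both approaches, the terms that telescope are $V_{z_k}(x^*)-V_{z_{k+1}}(x^*)$. But $V_z$ is just $w$ minus its tangent plane at $z$. In this difference $w$ drops out, and only two planes remain. This suggests a question:

*Can the proof work with these planes directly, and so dispense with the algebra of divergences?*

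### 1.3 Acceleration via Rising Tangent Planes

**Thought Experiment.** Stand at $x^*$ and watch the height of the tangent plane of $w$ at $z_k$. It starts at most $\Theta$ below the graph of $w$, and by convexity it never crosses that graph. Suppose that in every iteration the plane rises by at least the increase in a scaled error $E_k\approx\frac{k^2}{4L}(f(y_k)-f(x^*))$. Then $E_T\le\Theta$, which is the theorem.

**Towards an Actual Proof.** The gradient step alone shows that, everywhere on $Q$,

$$E_{k+1}-E_k\ \le\ (\text{step length})\cdot(\text{tangent plane of } f-f(x^*))\ +\ w\ -\ (\text{old tangent plane of } w)\ .$$

The right side is exactly the function that the mirror step minimizes. A constant lying below a function also lies below its tangent plane at a minimizer. Taking this tangent plane turns "$w$" into "new tangent plane of $w$" and changes nothing else. At $x^*$ the first term is nonpositive, so the plane rises as required.

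**What Is Simpler, and What Is Borrowed.** The table lists the steps that disappear.

| Step | [2] | [11] | Here |
|---|---|---|---|
| Separate regret and progress estimates | yes | no | no |
| Three-point identity or three-point lemma | yes | yes | no |
| Cross term $V_{z_k}(z_{k+1})$ to be cancelled | yes | yes | no |
| Gradient step compared with the outcome of the mirror step | yes | yes | no |

The gain over [2] is substantial. The gain over [11] is modest: one lemma and the cancellation it serves. We invoke the same primitive inequalities as Tseng, so by a count of those alone the two proofs tie.

Several ingredients are borrowed. Comparing the gradient step with all points $(1-\tau)y_k+\tau u$ at once goes back to Nesterov's analysis with dual averaging [10]. The quantity we telescope is, up to normalization and an additive constant, the usual potential [4, 11]. The fact that affine terms do not affect a Bregman divergence is standard, and Doikov and Nesterov [6, Section 2] use it to derive a three-point inequality. Our contribution is to arrange the proof so that no such derivation is needed.

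**Roadmap.** Section 2 gives the definitions and the two calculus facts we use. Section 3 is an optional warm-up. Section 4 proves the theorem, and Section 5 adapts the proof to two known variants.

## 2 Key Facts about Tangent Planes

Let $Q\subseteq\mathbb R^n$ be closed and convex, and let $\|\cdot\|$ be any norm, with dual norm $\|\cdot\|_*$. If a function $h$ is differentiable at $z$, its *tangent plane* at $z$ is the affine function

$$h_z(u)\stackrel{\text{def}}{=}h(z)+\langle\nabla h(z),u-z\rangle\ .$$

### 2.1 Review of the Assumptions

The objective $f$ is convex and differentiable on $Q$, and has a minimizer $x^*\in Q$. It is *$L$-smooth*: $\|\nabla f(u)-\nabla f(x)\|_*\le L\|u-x\|$ on $Q$. Hence

$$\forall x,u\in Q,\qquad f_x(u)\ \le\ f(u)\ \le\ f_x(u)+\frac L2\|u-x\|^2\ . \tag{2.1}$$

The left inequality is convexity. The right one holds because

$$f(u)-f_x(u)=\int_0^1\langle\nabla f(x+t(u-x))-\nabla f(x),\,u-x\rangle\,dt\le\int_0^1Lt\|u-x\|^2\,dt\ .$$

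The regularizer $w\colon Q\to\mathbb R$ is differentiable on a set $Q^\circ\subseteq Q$ and is *1-strongly convex*, meaning that

$$\forall z\in Q^\circ,\ u\in Q,\qquad V_z(u)\stackrel{\text{def}}{=}w(u)-w_z(u)\ \ge\ \frac12\|u-z\|^2\ . \tag{2.2}$$

As in [2], the mirror iterates are understood to lie in $Q^\circ$, so that their divergences are defined. In [2], $Q^\circ=Q\setminus\partial Q$. We also allow boundary points, for instance $Q^\circ=Q$ when $w=\frac12\|\cdot\|_2^2$.

### 2.2 Review of First-Order Optimality

**Fact 2.1.** *Suppose $z$ minimizes $h$ over $Q$, and $h$ is differentiable at $z$. If a constant $c$ satisfies $c\le h$ on $Q$, then $c\le h_z$ on $Q$.*

*Proof.* For $u\in Q$, the segment from $z$ to $u$ lies in $Q$, so the directional derivative $\langle\nabla h(z),u-z\rangle$ is nonnegative. Thus $h_z(u)\ge h(z)\ge c$. $\square$

## 3 Warm-Up Proof without Coupling

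Assume $f(x^*)=0$, and take both steps from the same point $z_k$. That is, let $y_{k+1}$ minimize $f_{z_k}+\frac L2\|\cdot-z_k\|^2$ over $Q$, and let $z_{k+1}$ minimize $f_{z_k}+L(w-w_{z_k})$ over $Q$. By (2.1) and (2.2),

$$\forall u\in Q,\qquad f(y_{k+1})\le f_{z_k}(u)+\frac L2\|u-z_k\|^2\le f_{z_k}(u)+L\big(w(u)-w_{z_k}(u)\big)\ .$$

Fact 2.1 lets us replace $w$ by $w_{z_{k+1}}$ in the last expression. Since $f_{z_k}(x^*)\le0$, we get

$$f(y_{k+1})\le L\big(w_{z_{k+1}}(x^*)-w_{z_k}(x^*)\big)\ .$$

The errors therefore sum to at most $LV_{z_0}(x^*)$, and the best of the first $T$ is $O(1/T)$.

**Conclusion.** To accelerate, one shrinks this picture towards $y_k$ by a factor $\tau$. The linear term then scales by $\tau$, while the quadratic term scales by $\tau^2$.

## 4 Final Proof with Linear Coupling

We now prove Theorem 4.1 of [2], including the sharper denominator that its proof there yields.

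> **Theorem 4.1.** *Let $f$ be convex and $L$-smooth, and let $w$ be 1-strongly convex, both on $Q$ with respect to $\|\cdot\|$. For every $T\ge1$ and every $\Theta\ge V_{x_0}(x^*)$, the output of* `AGM` *satisfies*
> $$f(y_T)-f(x^*)\le\frac{4\Theta L}{(T+1)^2}\le\frac{4\Theta L}{T^2}\ .$$

**Algorithm 1** $\texttt{AGM}(f,w,x_0,T)$, from [2]

Set $y_0=z_0=x_0$. For $k=0,\dots,T-1$, with $\tau_k=\frac2{k+2}$ and $\alpha_{k+1}=\frac1{L\tau_k}$:

1. $x_{k+1}\leftarrow(1-\tau_k)y_k+\tau_kz_k$.
2. $y_{k+1}\leftarrow$ any minimizer over $Q$ of $\ f_{x_{k+1}}+\frac L2\|\cdot-x_{k+1}\|^2$. $\quad\diamond$ gradient step
3. $z_{k+1}\leftarrow$ the minimizer over $Q$ of $\ \alpha_{k+1}f_{x_{k+1}}+w-w_{z_k}$. $\quad\diamond$ mirror step

Return $y_T$.

The objectives in lines 2 and 3 differ from those in [2] only by additive constants, so the iterates are the same.

*Proof of Theorem 4.1.* Subtract a constant from $f$ so that $f(x^*)=0$. Put $E_0=0$, and $E_k=\frac{(k+1)^2}{4L}f(y_k)$ for $k\ge1$.

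Fix $k$, and write $x=x_{k+1}$ and $\tau=\tau_k$. For any $u\in Q$, the point $v=(1-\tau)y_k+\tau u$ lies in $Q$ and satisfies $v-x=\tau(u-z_k)$. Hence

$$f(y_{k+1})\ \overset{\text{①}}{\le}\ f_x(v)+\frac L2\|v-x\|^2\ \overset{\text{②}}{\le}\ (1-\tau)f(y_k)+\tau f_x(u)+L\tau^2\big(w(u)-w_{z_k}(u)\big)\ .$$

Here, ① is (2.1) at $y_{k+1}$ together with the minimality of $y_{k+1}$. In ② we use that $f_x$ is affine, that $f_x(y_k)\le f(y_k)$, and (2.2). Divide by $L\tau^2=\frac{4L}{(k+2)^2}$. Since $\frac{1-\tau}{L\tau^2}f(y_k)=\frac{k(k+2)}{4L}f(y_k)\le E_k$, we obtain

$$E_{k+1}-E_k\ \le\ \alpha_{k+1}f_x+w-w_{z_k}\qquad\text{on }Q\ . \tag{4.1}$$

The right side is minimized at $z_{k+1}$, so by Fact 2.1 we may replace it by its tangent plane there. This changes $w$ to $w_{z_{k+1}}$ and leaves the two affine terms alone. Evaluating at $x^*$, where $f_x(x^*)\le0$, gives

$$E_{k+1}-E_k\ \le\ w_{z_{k+1}}(x^*)-w_{z_k}(x^*)\ .$$

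Summing over $k<T$ yields $E_T\le w_{z_T}(x^*)-w_{x_0}(x^*)\le w(x^*)-w_{x_0}(x^*)\le\Theta$. $\square$

We make two remarks.

- Inequality (4.1) does not mention $z_{k+1}$. The mirror step, including its step length, can be read off from it: minimize the bound just obtained.
- Constraints and non-Euclidean norms need no separate treatment. The proof only scales the norm by $\tau$, and only uses that $Q$ is convex.

## 5 Beyond the Basic Setting

The same argument recovers two other known results [10, 11]. In both we assume, as before, that the steps exist and that the points $z_k$ lie in $Q^\circ$.

**Extension 1: Composite Objectives.** Let $x^*$ minimize $F=f+\psi$, where $\psi\colon Q\to\mathbb R$ is convex. Replace $f_x$ by $f_x+\psi$ in the algorithm and the proof, and measure errors with $F$. The bounds (2.1) persist, and ② needs only the convexity of $f_x+\psi$, so (4.1) holds.

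Its right side is now $g+w$ with $g$ convex, and we linearize only $w$. If $z$ minimizes $g+w$ and $u\in Q$, then as $t\downarrow0$,

$$0\le(g+w)(z+t(u-z))-(g+w)(z)\le t\big(g(u)+w_z(u)-g(z)-w(z)\big)+o(t)\ .$$

Thus $g+w_z\ge\min_Q(g+w)$ on $Q$. The rest is unchanged, and $F(y_T)-F(x^*)\le4\Theta L/(T+1)^2$.

**Extension 2: Dual Averaging.** Normalize $f(x^*)=0$, and let $z_k$ instead minimize $H_k=V_{x_0}+\sum_{i=1}^k\alpha_if_{x_i}$ over $Q$. Inequality (4.1) still holds, because its proof did not use line 3.

We claim that $E_k\le H_k$ on $Q$, which is clear for $k=0$. Since $H_k-w$ is affine, Fact 2.1 improves $E_k\le H_k$ to $E_k\le H_k-w+w_{z_k}$. Adding (4.1) gives $E_{k+1}\le H_{k+1}$. Hence $E_T\le H_T(x^*)\le\Theta$. This is essentially Nesterov's argument [10]. See [8] for a general framework containing both kinds of step.

# Appendix

## A The Three-Point Proof, for Comparison

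Nothing above depends on this appendix. We give the argument of [11], specialized to `AGM` and in the notation of Section 4, with $\alpha=\alpha_{k+1}$.

First, one verifies (1.1) by expanding the three divergences. Second, one writes the optimality condition of the mirror step,

$$\langle\alpha\nabla f(x)+\nabla w(z_{k+1})-\nabla w(z_k),\ x^*-z_{k+1}\rangle\ge0\ ,$$

and uses (1.1) to convert it into the three-point inequality

$$\alpha f_x(z_{k+1})+V_{z_k}(z_{k+1})\ \le\ \alpha f_x(x^*)+V_{z_k}(x^*)-V_{z_{k+1}}(x^*)\ . \tag{A.1}$$

Third, one sets $v=(1-\tau)y_k+\tau z_{k+1}$, so that the left side of (A.1) appears:

$$\begin{aligned}
f(y_{k+1})&\le f_x(v)+\tfrac L2\|v-x\|^2\\
&\le(1-\tau)f(y_k)+L\tau^2\big(\alpha f_x(z_{k+1})+V_{z_k}(z_{k+1})\big)\\
&\le(1-\tau)f(y_k)+\tau f(x^*)+L\tau^2\big(V_{z_k}(x^*)-V_{z_{k+1}}(x^*)\big)\ .
\end{aligned}$$

Finally, one divides by $L\tau^2$ and telescopes.

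Inequality (A.1) is first-order optimality translated into divergences. In Section 4, first-order optimality already has the telescoping form, so the identity (1.1), the conversion to (A.1), and the matching of the cross term are all unnecessary.
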